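\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\setlist{itemsep=3pt,topsep=5pt}

\title[A short proof of Property (H)]{A Short Proof of Property (H) for Banach
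Spaces Whose Spheres Embed Uniformly into Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cheng, Wang and Zhang showed that a separable infinite-dimensional real Banach
space has Property~(H) of Kasparov and Yu whenever its unit sphere is uniformly
homeomorphic to a subset of a Hilbert space. We give a short proof, based on an
explicit folding map and a single straight-line homotopy.
\end{abstract}
\maketitle

\section{Introduction and main theorem}

Property~(H) comes from the work of Kasparov and Yu \cite{KY}, who showed that a
countable group satisfies the strong Novikov conjecture with coefficients as soon
as it embeds coarsely into a Banach space having this property. It asks for one
uniformly continuous map into a Hilbert sphere which has degree one on each member
of an exhausting sequence of finite-dimensional spheres. Cheng, Wang and Zhang
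\cite{CWZ} recently deduced it from a purely metric hypothesis on the unit sphere.
This note gives a much shorter proof of their theorem.

All normed spaces are real, and $B_E$ and $S_E$ stand for the closed unit ball and
the unit sphere of $E$. Hilbert norms are written $\norm{\cdot}_2$, and a
\emph{Euclidean space} is a finite-dimensional Hilbert space. We fix an orthonormal
basis $e_0,e_1,\dots$ of $\ell_2$, identify $\R^k$ with the span of
$e_1,\dots,e_k$, and let $S^k$ be the unit sphere of $\R e_0\oplus\R^k$. A
\emph{paving} of a Banach space is a sequence $V_1\subsetneq V_2\subsetneq\cdots$ of
oriented finite-dimensional subspaces whose union is dense, with $\dim V_1\ge2$. We
put $V_0=\{0\}$.

By a \emph{modulus} we mean a nondecreasing $\omega:[0,\infty)\to[0,\infty)$ with
$\omega(t)\to0$ as $t\to0$. A map \emph{has modulus} $\omega$ if points at distance
$t$ have images at distance at most $\omega(t)$. For maps into a unit sphere it is
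enough to check such a bound for $t$ below a fixed threshold, since the bound $2$
can be used above it.

\begin{definition}[\cite{KY}, in the form used in \cite{CWZ}]\label{def:H}
Let $X$ be a separable infinite-dimensional Banach space. We say that $X$ has
\emph{Property~(H)} if one can find a paving $(V_n)$ of $X$, a paving $(H_n)$ of a
Hilbert space with $\dim H_n=\dim V_n$, and a uniformly continuous map
$\bigcup_nS_{V_n}\to\bigcup_nS_{H_n}$ which, for every $n$, restricts to a map
$S_{V_n}\to S_{H_n}$ of degree one.
\end{definition}

The first examples, $\ell_p$ and the Schatten classes for $1\le p<\infty$, came
from Mazur maps \cite{KY}. Separable Banach lattices of finite cotype were added in
\cite{CW}. On the other hand, the property fails for $c_0$ \cite{CCW}, and more
generally for every space into which a sequence of expanders embeds equi-coarsely
\cite{BGL}.

Recall that a \emph{uniform embedding} is a uniformly continuous injection whose
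inverse is uniformly continuous on the image. The theorem to be proved is this.

\begin{theoremA}[Cheng--Wang--Zhang \cite{CWZ}]\label{thm:A}
Property~(H) holds for every separable infinite-dimensional real Banach space $X$
whose unit sphere $S_X$ embeds uniformly into a Hilbert space.
\end{theoremA}

Given a finite-dimensional $E\subset X$, the embedding lets us roughly recover
$x\in S_E$ from any point $y$ near its image. The recovery map has an uncontrolled
Lipschitz constant $L$. To make this harmless, we treat $y$ as a new variable,
stretch it by the factor $L$, and fold the stretched ball into a bounded region of
a larger Euclidean space, which Dvoretzky's theorem places inside $X$. The outcome
is a degree-one map on a larger sphere, with a modulus independent of $E$, which is
constant off a small cap. Maps on disjoint caps are then extended to $S_X$ and added.

This plan is due to \cite{CWZ}. So are the recovery map, the use of exponentials
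for folding, and the use of Minty's theorem with one extra coordinate. The proof
below is shorter for three reasons.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item We work on a product of balls, where one segment joins our map to a linear
isomorphism. This replaces the degree computations on products of spheres, the
smooth approximations and the join construction of \cite[Section~2]{CWZ}.
\item The folding map is an explicit formula on a finite probability space, and
its estimate comes from one identity. It needs no normal frames, operator square
roots or finite-rank approximation.
\item Our maps are constant off small caps from the start, and a change of metric
makes Minty's theorem apply to them directly. This removes the H\"older
regularization, the localizing self-maps of $S_X$ and the degree addition formula
of \cite[Section~3]{CWZ}.
\end{enumerate}
The H\"older bounds obtained along the way in \cite{CWZ} are not part of
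Theorem~\ref{thm:A}, and we do not recover them.

No result of \cite{CWZ} is used. Apart from elementary facts, we quote Dvoretzky's
theorem, Minty's theorem and standard degree theory, each stated where it is first
needed. Section~\ref{sec:finite} builds the maps on finite-dimensional spheres, and
Section~\ref{sec:compatibility} assembles them and proves Theorem~\ref{thm:A}.

\section{Localized degree-one maps from a Hilbert embedding}\label{sec:finite}

In this section $X$ is as in Theorem~\ref{thm:A}. We use invariance of domain and
the \emph{locality of the degree} \cite[IV.5 and VIII.4]{Dold}, in the following
form. A continuous map $F$ between oriented $k$-manifolds has a degree over each
point $o$ for which $F^{-1}(o)$ is compact. This degree does not change when $F$ is
restricted to an open neighborhood of $F^{-1}(o)$, and it changes at most by a sign
when $F$ is composed with homeomorphisms of connected manifolds. For a map of
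spheres it equals $\deg F$ for every $o$. For a map between open subsets of $\R^k$
it is the Brouwer degree, with its usual homotopy invariance.

\begin{proposition}\label{prop:paving}
There are a paving $(V_n)$ of $X$, vectors $v_n\in S_{V_n}$, and maps
$f_n:S_{V_n}\to S^{k_n}$ of degree one, where $k_n=\dim V_n-1$, such that the $f_n$
have a common modulus and
\begin{equation}\label{eq:localized}
\dist(v_n,V_{n-1})=1,\qquad f_n(x)=e_0\quad\text{whenever }\norm{x-v_n}\ge\tfrac14 .
\end{equation}
\end{proposition}

\subsection{The recovery map}

Let $\Phi$ be a uniform embedding of $S_X$ into a Hilbert space. After multiplying
$\Phi$ by a large constant, we have
\begin{equation}\label{eq:scale}
\norm{\Phi(x)-\Phi(x')}_2\le5\quad\Longrightarrow\quad\norm{x-x'}\le\tfrac12
\qquad(x,x'\in S_X).
\end{equation}
Any two points of $S_X$ are joined in $S_X$ by an arc of length at most $4$
\cite{Schaffer}, so $\Phi$ is bounded. The formula $\Phi(tx)=t\Phi(x)$, for
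$0\le t\le1$, therefore extends $\Phi$ to a bounded uniformly continuous map on
$B_X$. Let $\omega_0$ be a modulus for this extension.

\begin{lemma}\label{lem:recovery}
For each nonzero finite-dimensional $E\subset X$ there are a Euclidean space $Y$, a
map $\varphi:B_E\to Y$ with modulus $\omega_0$, and a Lipschitz map $a:Y\to E$ such
that
\[
\norm{(1-t)\,a(\varphi(x)+w)+tx}\ge\tfrac12
\qquad(x\in S_E,\ w\in B_Y,\ 0\le t\le1).
\]
\end{lemma}

\begin{proof}
Take finitely many $x_j\in S_E$ such that each point of the compact set $\Phi(S_E)$
is within distance $1$ of some $\Phi(x_j)$. Let $Y$ be the span of the $\Phi(x_j)$,
let $\varphi(x)$ be the orthogonal projection of $\Phi(x)$ onto $Y$, and put
\[
a(y)=\sum_j\lambda_j(y)x_j,\qquad \lambda_j(y)=\max\{0,\,3-\norm{y-\Phi(x_j)}_2\}.
\]
Let $x\in S_E$ and $y=\varphi(x)+w$ with $w\in B_Y$. Pick $l$ with
$\norm{\Phi(x)-\Phi(x_l)}_2\le1$. By Pythagoras' theorem, $\varphi(x)$ is within
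distance $1$ of both $\Phi(x_l)$ and $\Phi(x)$, so $y$ is within distance $2$ of
both. Hence $\lambda_l(y)\ge1$, and $\lambda_j(y)>0$ implies
$\norm{\Phi(x_j)-\Phi(x)}_2\le5$, which gives $\norm{x_j-x}\le1/2$ by
\eqref{eq:scale}. A norm-one functional $x^*$ with $x^*(x)=1$ thus satisfies
$x^*(a(y))\ge1/2$, and so $x^*\ge1/2$ on the whole segment from $a(y)$ to $x$.
\end{proof}

\subsection{Folding a large ball}

The next lemma embeds the product of an arbitrarily large ball and a suitable unit
ball into a ball of radius $10$ of the same dimension. It plays the role of the
Gaussian tube in \cite[Section~2.2]{CWZ}. Gromov's rolled band theorem
\cite[1.2.D]{Gromov} is a related statement about immersions, and also rests on a
fourth moment bound.

\begin{lemma}\label{lem:fold}
For each Euclidean space $Y$ and each $R>0$ there are a Euclidean space $N$ and a
continuous map $\Theta:RB_Y\times B_N\to10B_{N\oplus_2Y}$ with the following
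property. If $\delta=\norm{\Theta(y,h)-\Theta(y',h')}_2\le1$, then
\[
\norm{y-y'}_2\le\delta\qquad\text{and}\qquad\norm{h-h'}_2\le9\delta .
\]
\end{lemma}

\begin{proof}
Identify $Y$ with $\R^m$ and fix an integer $n\ge4R^2$. Let
$\xi=n^{-1/2}(\varepsilon_1+\dots+\varepsilon_n)$, where the $\varepsilon_l$ are
independent and uniformly distributed in $\{-1,1\}^m$. For $t\in Y$ with
$s=\norm t_2\le2R$, the variable $\eta=\ip{\xi,t}$ is a Rademacher sum, and
\begin{equation}\label{eq:moments}
\EE\,\eta^2=s^2,\qquad \EE\,\eta^4\le3s^4,\qquad
\EE\cos\eta=\prod_{j=1}^m\cos^n\frac{t_j}{\sqrt n}\le e^{-s^2/2}.
\end{equation}
The last inequality holds because $0\le\cos\theta\le e^{-\theta^2/2}$ for
$\abs\theta\le1$.

Let $N$ be the space of complex functions on the finite probability space
$\{-1,1\}^{mn}$, with the $L_2$-norm, regarded as a real Euclidean space. Put
$\chi_y=e^{i\ip{\xi,y}}\in S_N$ and
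\[
\Theta(y,h)=\Bigl(8\chi_y+h,\ \EE\bigl[\im(h\overline{\chi_y})\,\xi\bigr]\Bigr).
\]
The second coordinate records the part of $h$ tangent to $y\mapsto\chi_y$. Its norm
is at most $\norm h_2$, by \eqref{eq:moments} and the Cauchy--Schwarz inequality.
Hence $\norm{\Theta(y,h)}_2\le10$.

Suppose that $(z,v)=\Theta(y,h)-\Theta(y',h')$ has norm $\delta\le1$. Take $t=y-y'$,
with $s$ and $\eta$ as above. We have
\begin{equation}\label{eq:z}
z=8(\chi_y-\chi_{y'})+h-h',\qquad \chi_{y'}\overline{\chi_y}=e^{-i\eta},\qquad
\abs{\chi_y-\chi_{y'}}\le\abs\eta .
\end{equation}
If $s\ge1$, then $\norm{\chi_y-\chi_{y'}}_2^2=2-2\,\EE\cos\eta\ge2-2e^{-1/2}>1/4$.
This gives $\norm z_2>4-2$, contrary to $\delta\le1$. So $s<1$.

Multiply the formula for $z$ by $\eta\overline{\chi_y}$, take the expectation of
the imaginary part, and subtract $\ip{v,t}$. The terms containing $h$ cancel,
leaving
\[
\EE\bigl[\eta\im(z\overline{\chi_y})\bigr]-\ip{v,t}
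=8\,\EE[\eta\sin\eta]
+\EE\bigl[\eta\im\bigl(h'(\overline{\chi_{y'}}-\overline{\chi_y})\bigr)\bigr].
\]
The left side is at most $s\norm z_2+s\norm v_2\le2s\delta$. Since
$\eta\sin\eta\ge\eta^2-\eta^4/6$, the right side is at least
\[
8\Bigl(s^2-\frac{s^4}2\Bigr)-\EE\bigl[\eta^2\abs{h'}\bigr]\ge4s^2-\sqrt3\,s^2\ge2s^2 .
\]
Therefore $s\le\delta$, and \eqref{eq:z} gives
$\norm{h-h'}_2\le\norm z_2+8s\le9\delta$.
\end{proof}

\subsection{Degree on a product of balls}

We now combine the two lemmas inside $X$. Dvoretzky's theorem \cite{Dvoretzky}
states that every Euclidean space $Z$ admits a linear map $J$ into every
infinite-dimensional Banach space with $\norm z_2\le\norm{Jz}\le2\norm z_2$.
Following Mazur's classical argument, given a nonzero finite-dimensional
$E\subset X$, choose finitely many norm-one functionals $x_j^*$ on $X$ with
$\norm x\le2\max_j\abs{x_j^*(x)}$ on $E$, and apply the theorem in their common
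kernel. The resulting map $J:Z\to X$ satisfies
\begin{equation}\label{eq:J}
\norm J\le2,\qquad \norm x\le2\norm{x+Jz},\qquad \norm z_2\le3\norm{x+Jz}
\qquad(x\in E,\ z\in Z).
\end{equation}
Indeed, $x_j^*(x+Jz)=x_j^*(x)$ gives the second inequality, and
$\norm z_2\le\norm{Jz}\le\norm x+\norm{x+Jz}$ then gives the third.

\begin{lemma}\label{lem:block}
There is a modulus $\omega_1$ with the following property. Each nonzero
finite-dimensional $E\subset X$ lies in a subspace $U\subset X$, of some finite
dimension $k$, which carries a map $q:U\to S^k$ such that $q$ has modulus
$\omega_1$, $q(u)=e_0$ for $\norm u\ge1/8$, and $q$ has degree $\pm1$ over $-e_0$.
\end{lemma}

\begin{proof}
Take $Y,\varphi,a$ from Lemma~\ref{lem:recovery}. Let $T$ be a linear isomorphism
of $E$ onto a Euclidean space with $\norm{Tx}_2\ge2\norm x$, and let $L\ge1$ be a
Lipschitz constant for $T\circ a$. Take $N,\Theta$ from Lemma~\ref{lem:fold} with
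$R=L(1+\max\norm\varphi_2)$, and take $J$ as in \eqref{eq:J} with $Z=N\oplus_2Y$.
Put $U=E\oplus JZ$ and $k=\dim U$, and identify $TE\oplus_2Y\oplus_2N$ with $\R^k$.
On the $k$-dimensional convex body $D=B_E\times B_Y\times B_N$ define
$\iota:D\to U$ and $f:D\to\R^k$ by
\[
\iota(x,w,h)=x+J\Theta(Ly,h),\qquad f(x,w,h)=\bigl(Ta(y),\,w,\,h\bigr),
\qquad\text{where }y=\varphi(x)+w .
\]

\emph{The degree of $f$.} For $0\le t\le1$, the map
\[
(x,w,h)\longmapsto\bigl(T((1-t)a(y)+tx),\,w,\,h\bigr)
\]
has norm at least $1$ on $\partial D$. This is clear if $\norm w_2=1$ or
$\norm h_2=1$, and it follows from Lemma~\ref{lem:recovery} if $\norm x=1$. At
$t=1$ the map is a linear isomorphism. So $\norm f_2\ge1$ on $\partial D$, and
$f|_{\inte D}$ has degree $\pm1$ over $0$.

\emph{The modulus of $f\circ\iota^{-1}$.} Let $\zeta=(x,w,h)$ and
$\zeta'=(x',w',h')$ satisfy $\norm{\iota(\zeta)-\iota(\zeta')}\le\delta\le1/3$. By
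\eqref{eq:J} and Lemma~\ref{lem:fold},
\[
\norm{x-x'}\le2\delta,\qquad L\norm{y-y'}_2\le3\delta,\qquad\norm{h-h'}_2\le27\delta .
\]
It follows that $\norm{Ta(y)-Ta(y')}_2\le3\delta$ and
$\norm{w-w'}_2\le3\delta+\omega_0(2\delta)$. The case $\delta=0$ shows that $\iota$
is injective, and in general
\begin{equation}\label{eq:f}
\norm{f(\zeta)-f(\zeta')}_2\le33\delta+\omega_0(2\delta).
\end{equation}

\emph{Collapsing the boundary.} Let $\kappa:\R^k\to S^k$ be the usual collapse map,
\[
\kappa(r\theta)=-\cos(\pi r)\,e_0+\sin(\pi r)\,\theta
\qquad(\theta\in S_{\R^k},\ 0\le r\le1),
\]
with $\kappa=e_0$ outside the unit ball. It maps the open unit ball
homeomorphically onto $S^k\setminus\{e_0\}$ and sends $0$ to $-e_0$. It is
$\pi$-Lipschitz, because it stretches the radial direction by $\pi$ and the
orthogonal directions by $\sin(\pi r)/r\le\pi$, keeping them orthogonal. Define
\[
q_0=\kappa\circ f\circ\iota^{-1}\ \text{ on }\iota(D),\qquad
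q_0=e_0\ \text{ on }U\setminus\iota(D).
\]
By invariance of domain, $\iota(\inte D)$ is open in $U$. The boundary of the
compact set $\iota(D)$ therefore lies in $\iota(\partial D)$, where $q_0=e_0$. We
claim that
\[
\norm{q_0(u)-q_0(u')}_2\le\pi\bigl(33\delta+\omega_0(2\delta)\bigr)
\qquad\text{whenever }\norm{u-u'}\le\delta\le\tfrac13 .
\]
If both points lie in $\iota(D)$, this follows from \eqref{eq:f}, and if neither
does, it is trivial. If only $u$ does, replace $u'$ by a boundary point of
$\iota(D)$ on the segment $[u,u']$, which has the same value $e_0$.

The preimage $q_0^{-1}(-e_0)=\iota(f^{-1}(0))$ lies in $\iota(\inte D)$. By
locality, $q_0$ has degree $\pm1$ over $-e_0$. Finally,
$\iota(D)\subset21B_U$, so $q(u)=q_0(200u)$ has all the required properties.
\end{proof}

\subsection{Choice of the paving}

\begin{proof}[Proof of Proposition~\ref{prop:paving}]
Fix a sequence $(x_n)$ of nonzero vectors that is dense in $X$. Once $V_{n-1}$ is
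defined, take $U$ and $q$ from Lemma~\ref{lem:block} with $E=V_{n-1}+\R x_n$. As $U$
is finite dimensional, Riesz's lemma provides $v_n\in S_X$ with $\dist(v_n,U)=1$,
and then $\dist(v_n,V_{n-1})=1$ as well. Put $V_n=U\oplus\R v_n$. These spaces form
a paving, and $k_n=\dim U$.

Write vectors of $V_n$ as $x=u+tv_n$ with $u\in U$. Then $\abs t\le\norm x$ and
$\norm u\le2\norm x$. For $x\in S_{V_n}$ define
\[
f_n(x)=q(u)\ \text{ if }t>0,\qquad f_n(x)=e_0\ \text{ if }t\le0 .
\]
If $f_n(x)\ne e_0$, then $t>0$ and $\abs{t-1}\le\norm u<1/8$, so
$\norm{x-v_n}<1/4$. This proves \eqref{eq:localized}. Moreover, every
$x'=u'+t'v_n\in S_{V_n}$ within distance $1/2$ of such an $x$ has $t'>0$. Hence
\[
\norm{f_n(x)-f_n(x')}_2\le\omega_1(2\norm{x-x'})
\qquad(x,x'\in S_{V_n},\ \norm{x-x'}\le\tfrac12),
\]
and the $f_n$ have a common modulus.

When $\norm u<1$, the convex function $t\mapsto\norm{u+tv_n}$ takes the value $1$
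at exactly one $t>0$. So $x\mapsto u$ is a continuous bijection, and by invariance
of domain a homeomorphism, from the open set $\{x\in S_{V_n}:t>0,\ \norm u<1\}$ onto
$\inte B_U$. These two sets contain $f_n^{-1}(-e_0)$ and $q^{-1}(-e_0)$,
respectively, and locality gives $\deg f_n=\pm1$. In the case of $-1$, follow $f_n$
by the reflection $e_1\mapsto-e_1$, which fixes $e_0$.
\end{proof}

\section{Compatibility and proof of Theorem~A}\label{sec:compatibility}

Condition \eqref{eq:localized} puts the nonconstant parts of the maps $f_n$ on
well separated caps. This is what allows them to be combined into a single map.

\begin{proposition}\label{prop:compatibility}
Let $V_n$, $v_n$ and $f_n$ be as in Proposition~\ref{prop:paving}. Then there is a
uniformly continuous $g:S_X\to S_{\ell_2}$ which, for every $n$, maps $S_{V_n}$ into
$S^{k_n}$ with degree one.
\end{proposition}

\subsection{Extension into a hemisphere}

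Minty's theorem \cite{Minty} states that if $A$ is a subset of a metric space
$(M,d)$, then every map $f$ from $A$ into a Hilbert space with
$\norm{f(x)-f(x')}_2^2\le d(x,x')$ extends to $M$ with the same inequality. We
combine it with the standard passage to a concave modulus (see
\cite[Chapter~1]{BL}). Let $S^k_+=\{z\in S^k:\ip{z,e_k}\ge0\}$.

\begin{lemma}\label{lem:extension}
For each modulus $\omega$ there is a modulus $\omega'$ with the following property.
For every $k$ and every subset $A$ of a metric space $(M,d)$, each $f:A\to S^k$ with
modulus $\omega$ extends to a map $F:M\to S^{k+1}_+$ with modulus $\omega'$.
\end{lemma}

\begin{proof}
The function
\[
\sigma(t)=t+\inf_{\delta>0}\bigl(\omega(\delta)^2+4t/\delta\bigr)
\]
is concave and increasing, and $\sigma(t)\to0=\sigma(0)$ as $t\to0$. So
$\sigma\circ d$ is a metric on $M$. Considering separately the cases
$d(x,x')\le\delta$ and $d(x,x')>\delta$, we see that
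$\norm{f(x)-f(x')}_2^2\le\sigma(d(x,x'))$ on $A$. Apply Minty's theorem in the
metric $\sigma\circ d$, and follow the extension by the nearest point projection
onto the unit ball of $\R e_0\oplus\R^k$, which is $1$-Lipschitz. We obtain an
extension $G$ of $f$ to $M$, with values in that ball and with modulus
$\sqrt\sigma$. Then
\[
F=G+\bigl(1-\norm G_2^2\bigr)^{1/2}e_{k+1}
\]
extends $f$ and takes values in $S^{k+1}_+$. Since
$\abs{\sqrt\alpha-\sqrt\beta}^2\le\abs{\alpha-\beta}$ for $\alpha,\beta\ge0$, it has
modulus $\omega'=(\sigma+2\sqrt\sigma)^{1/2}$.
\end{proof}

\subsection{Summation over the caps}

\begin{proof}[Proof of Proposition~\ref{prop:compatibility}]
Let $C_n=\{x\in S_X:\norm{x-v_n}<1/2\}$. Since $\dist(v_n,V_{n-1})=1$, these caps
are pairwise disjoint, and $C_n$ misses $V_m$ when $n>m$.

Extend $f_n$ to $S_{V_n}\cup(S_X\setminus C_n)$ by giving it the value $e_0$ outside
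$C_n$. By \eqref{eq:localized} this is consistent, and every point where
$f_n\ne e_0$ is at distance more than $1/4$ from $S_X\setminus C_n$. The extended
maps therefore still have a common modulus. Lemma~\ref{lem:extension} extends them
further to maps $F_n:S_X\to S^{k_n+1}_+$ with a common modulus $\omega'$. Put
\[
g=e_0+\sum_{n\ge1}(F_n-e_0).
\]
Thus $g=F_n$ on $C_n$, and $g=e_0$ outside all the caps. At most two terms of the
sum contribute to any difference $g(x)-g(x')$, so $g$ has modulus $2\omega'$.

Fix $m$. On the open subset $C_m\cap S_{V_m}$ of $S_{V_m}$ we have $g=f_m$. On the
rest of $S_{V_m}$ we have $f_m=e_0$, while each value of $g$ is either $e_0$ or a
point of $S^{k_n+1}_+$ for some $n<m$. All these points lie in $S^{k_m}_+$, because
$k_n+1\le k_m$. Hence $g$ maps $S_{V_m}$ into $S^{k_m}$, and the preimages of
$-e_{k_m}$ under $g|_{S_{V_m}}$ and under $f_m$ lie in an open set on which the two
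maps coincide. By locality, $\deg(g|_{S_{V_m}})=\deg f_m=1$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take the paving $(V_n)$ from Proposition~\ref{prop:paving} and the map $g$ from
Proposition~\ref{prop:compatibility}. The spaces $H_n=\R e_0\oplus\R^{k_n}$ form a
paving of $\ell_2$, with $\dim H_n=\dim V_n$ and $S_{H_n}=S^{k_n}$. The restriction
of $g$ to $\bigcup_nS_{V_n}$ meets all the requirements of Definition~\ref{def:H}.
\end{proof}

\end{document}
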